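# Transposes of multilinear pseudodifferential operators in all Hörmander classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bényi, Maldonado, Naibo and Torres proved that the bilinear Hörmander class $BS^m_{\rho,\delta}$ is closed under transposition when $\delta\le\rho$ and $\delta<1$. We treat all $(\rho,\delta)\in[0,1]^2$ and any number of arguments. For $\delta<1$, transposition loses exactly $n(\delta-\rho)_+$ orders. It loses nothing if the symbol estimates are read in quadratic mean over suitable boxes. For type $(1,1)$ we characterize the symbols whose transposes stay in the class. We also determine the critical order for boundedness on products of Hardy and Lebesgue spaces for all $0\le\rho,\delta<1$, endpoint included.

## 1. Results

Let $N\ge1$ and $d=nN$. Write $\xi=(\xi_1,\dots,\xi_N)=(\xi_1,\xi')\in(\mathbb R^n)^N$, $s(\xi)=\xi_1+\dots+\xi_N$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For Schwartz functions $f=(f_1,\dots,f_N)$ put
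$$T_\sigma f(x)=(2\pi)^{-d}\int e^{ix\cdot s(\xi)}\sigma(x,\xi)\prod_{j=1}^N\hat f_j(\xi_j)\,d\xi .$$
The form $\langle T_\sigma f,f_0\rangle=\int (T_\sigma f)f_0$ makes sense for every $\sigma\in\mathcal S'$. Exchanging $f_0$ and $f_j$ defines the $j$-th transpose, whose symbol we call $\sigma^{*j}$.

For $\rho,\delta\in[0,1]$, the class $S^m_{\rho,\delta}$ consists of the smooth $\sigma$ with
$$|\partial_x^\alpha\partial_\xi^\beta\sigma(x,\xi)|\le C_{\alpha\beta}\langle\xi\rangle^{m+\delta|\alpha|-\rho|\beta|}.$$
For $N=2$ this is $BS^m_{\rho,\delta}$.

### Previous results

**Transposes.** Bényi and Torres [3] showed that $BS^0_{1,0}$ is closed under transposition and that $BS^0_{1,1}$ is not. The main theorem of Bényi, Maldonado, Naibo and Torres [2] gives closure of $BS^m_{\rho,\delta}$ for $\delta\le\rho$, $\delta<1$. To my knowledge this is still the best result for these classes. Wang [19] notes in 2026 that no such calculus is available for $\rho<\delta<1$. For linear operators of type $(1,1)$, Bourdaud [4] and Hörmander [9] characterized those whose adjoints are of the same type.

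**Boundedness for $\rho<1$.**

- For $N=2$ and $\delta\le\rho$, subcritical results are in [1, 11]. Miyachi and Tomita [12, 13] proved the sharp endpoint theorem. Sharp sparse bounds in this range, with $\rho>0$, are in [5].
- For general $N$ and $\rho=\delta=0$, the problem was solved by Kato, Miyachi and Tomita [10].
- For general $N$ and $0<\rho=\delta<1$, Park and Tomita [15] proved maximal function estimates at the orders $-nN(1-\rho)/r$, $1<r\le2$. These reach the critical order only for the target $BMO$.
- For $N=2$ and $\rho<\delta<1$, Wang [19] proved boundedness at the order $m_c$ defined below. He lists its optimality as open, both for $N=2$ and for $N=1$, $p\ne2$.

### New results

Write $[F]_E=(|E|^{-1}\int_E|F|^2)^{1/2}$. For $\delta<1$ set
$$\Pi(x,\xi)=B(x,\langle\xi\rangle^{-\rho})\times B(\xi,\langle\xi\rangle^{\delta}).$$
Let $\mathcal A^m_{\rho,\delta}$ be the class of smooth $\sigma$ such that
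$$[\partial_x^\alpha\partial_\xi^\beta\sigma]_{\Pi(x,\xi)}\le C_{\alpha\beta}\langle\xi\rangle^{m+\delta|\alpha|-\rho|\beta|}\quad\text{for all }x,\xi,\alpha,\beta .$$

**Theorem 1.** *Let $0\le\rho\le1$ and $0\le\delta<1$. The class $\mathcal A^m_{\rho,\delta}$ is closed under every transposition. It contains $S^m_{\rho,\delta}$, and the two classes are equal if and only if $\delta\le\rho$.*

The main theorem of [2] is the case $N=2$, $\delta\le\rho$. For the Hörmander classes themselves, the complete answer is as follows.

**Theorem 2.** *Let $\rho,\delta,\rho',\delta'\in[0,1]$ and $1\le j\le N$. Then $\sigma^{*j}\in S^{m'}_{\rho',\delta'}$ for every $\sigma\in S^m_{\rho,\delta}$ if and only if*
$$\delta<1,\qquad \rho'\le\rho,\qquad\delta'\ge\delta,\qquad m'\ge m+n(\delta-\rho)_+ .$$

For type $(1,1)$, it is enough to test the transposed symbol at $\xi=0$. Let $C_b^\infty$ denote the smooth functions whose derivatives of every order $\ge0$ are bounded.

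**Theorem 3.** *Let $\sigma\in S^m_{1,1}$. Then $\sigma^{*j}$ is a smooth function of $\xi$ with values in $\mathcal S'(\mathbb R^n_x)$. It belongs to $S^m_{1,1}$ if and only if $\partial_\xi^\beta\sigma^{*j}(\cdot,0)\in C_b^\infty(\mathbb R^n)$ for every $\beta$.*

This is a condition of $T(1)$ type: it tests the transpose on polynomials. An iterated transpose is $T_\sigma$ or some $T_{\sigma^{*j}}$ with its arguments permuted. So the symbols that pass the test for all $j$ form the largest subclass of $S^m_{1,1}$ closed under transposition.

Now let $0<p_j\le\infty$ and $1/p=\sum_j1/p_j$. Let $h^q$ be the local Hardy space, so that $h^q=L^q$ for $1<q<\infty$, and put $h^\infty=bmo$. Call $T_\sigma$ *bounded* if
$$\|T_\sigma f\|_{L^p}\le C\prod_j\|f_j\|_{h^{p_j}}$$
for Schwartz functions, with $L^p$ replaced by $bmo$ when $p=\infty$. Define
$$m_c=n\big(1-\max(\rho,\delta)\big)\min\Big(\frac1p,\frac12\Big)-n(1-\rho)\sum_{j=1}^N\max\Big(\frac1{p_j},\frac12\Big).$$

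**Theorem 4.** *Let $N\ge2$ and $0\le\rho,\delta<1$.*

*(i) $T_\sigma$ is bounded for every $\sigma\in S^m_{\rho,\delta}$ if and only if $m\le m_c$.*

*(ii) If $p<\infty$, then $T_\sigma$ is bounded for every $\sigma\in\mathcal A^m_{\rho,\delta}$ if and only if $m\le m_c-n(\delta-\rho)_+(\frac12-\frac1p)_+$.*

*The necessity in (i) also holds for $N=1$. It remains true with inputs in $H^{p_j}$ (where $H^\infty=L^\infty$) and with target $BMO$ when $p=\infty$.*

Part (i) gives the critical order for $N\ge3$ beyond the case $\rho=\delta=0$, and it answers the optimality questions of [19]. By part (ii), passing to the invariant class costs nothing when $p\le2$. For Theorems 1–3, I claim novelty only for $N\ge2$.

**Sources of ideas.** Writing the transpose as a Gauss transform is classical [8]. The counterexample for $\delta=1$ follows [6, 3]. Uniform frequency decompositions, the gain from low frequencies, and lattice examples with random signs come from [10, 12, 13]. The summation in Section 5 is related to Park's linear results [14] and to Vybíral's proof of the Jawerth–Franke embeddings by rearrangements [18].

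**Notation.** On $\mathbb R^n$ or $\mathbb R^d$, fix a smooth $\varphi$ supported in $\{|\xi|<2\}$ and equal to $1$ on $\{|\xi|\le1\}$. Put $\psi_0=\varphi$ and $\psi_k=\varphi(2^{-k}\cdot)-\varphi(2^{1-k}\cdot)$ for $k\ge1$. Write $D=-i\partial$ and $\Delta_l=\psi_l(D_x)$. A *$k$-box* is a set $B(x,2^{-k\rho})\times B(\xi,2^{k\delta})$ with arbitrary centre.

## 2. Proofs of Theorems 1 and 2

By symmetry take $j=1$. Let $\tilde\sigma(\theta,\xi)$ be the Fourier transform of $\sigma$ in $x$. In the sense of distributions,
$$\langle T_\sigma f,f_0\rangle=(2\pi)^{-n-d}\int\tilde\sigma(-\xi_0-s(\xi),\xi)\prod_{j=0}^N\hat f_j(\xi_j)\,d\xi_0\,d\xi. \tag{1}$$
Put $c(x,\xi)=\sigma(x,-s(\xi),\xi')$. Exchanging $\xi_0$ and $\xi_1$ in (1) gives
$$\widetilde{\sigma^{*1}}(\theta,\xi)=\tilde c(\theta,\xi_1+\theta,\xi'),\qquad\text{that is,}\qquad \sigma^{*1}=Uc,\quad U=e^{iD_x\cdot D_{\xi_1}}. \tag{2}$$
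The operator $U$ is continuous on $\mathcal S'$ and commutes with derivatives.

The involution $\sigma\mapsto c$ preserves $S^m_{\rho,\delta}$. It also preserves $\mathcal A^m_{\rho,\delta}$. Indeed, for $\delta<1$ the frequency weight is comparable to $\langle\xi\rangle$ throughout $\Pi(x,\xi)$. Hence the image of such a box is covered by boundedly many boxes $\Pi$ of comparable size.

We also have
$$S^m_{\rho,\delta}\subset\mathcal A^m_{\rho,\delta}\subset S^{m+(n+d)(\delta-\rho)_+/2}_{\rho,\delta}. \tag{3}$$
The first inclusion is clear. For the second, apply the rescaled Sobolev inequality on
$$B(x,\langle\xi\rangle^{-\max(\rho,\delta)})\times B(\xi,\langle\xi\rangle^{\min(\rho,\delta)})\subset\Pi(x,\xi).$$
Derivatives rescaled to this smaller box cost $O(1)$, and the ratio of the two volumes is $\langle\xi\rangle^{(n+d)(\delta-\rho)_+}$. In particular, $\mathcal A^m_{\rho,\delta}=S^m_{\rho,\delta}$ when $\delta\le\rho$.

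**Lemma 5.** *On $\mathbb R^{2n}$, with variable $z=(y,\eta)$, let $U_t=e^{itD_y\cdot D_\eta}$ with $t\ge1$. Let $A>n$ be an integer and $w(z)=\langle(z-z_0)/t\rangle^{-2A}$. Then for $a\in C_b^\infty$,*
$$|U_ta(z_0)|+\|wU_ta\|_2\le C_A\sum_{|\alpha|\le2A+n+1}\|w\,\partial^\alpha a\|_2 .$$

*Proof.* Take $z_0=0$. The function $b=wa$ has all its derivatives in $L^2$, and $a=P(z/t)b$ for the polynomial $P(z)=\langle z\rangle^{2A}$. Taking Fourier transforms gives
$$U_t\circ(y/t)=(y/t+D_\eta)U_t,\qquad U_t\circ(\eta/t)=(\eta/t+D_y)U_t .$$
Therefore
$$U_ta=\sum_{|\alpha|\le2A}P_\alpha(z/t)\,U_t\partial^\alpha b,$$
where the $P_\alpha$ are polynomials of degree at most $2A$ whose coefficients are bounded for $t\ge1$. Now $w|P_\alpha(z/t)|\lesssim1$, $|\partial^\alpha w|\lesssim w$, and $U_t$ is unitary. Thus
$$\|wU_ta\|_2\lesssim\sum_{|\alpha|\le2A}\|w\,\partial^\alpha a\|_2.$$
Apply this to the derivatives of $a$ of order at most $n+1$, and use the Sobolev inequality on the unit ball. ∎

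In particular, $U$ is continuous on $C_b^\infty(\mathbb R^{2n})$. Treating $\xi'$ as a parameter, it therefore preserves $C_b^\infty(\mathbb R^{n+d})$.

### The positive statements

Each derivative of $c$ lies in a class of the same kind with the order shifted. So it suffices to estimate $Uc$ itself. For this estimate we may assume $\rho\le\delta$, because otherwise $\mathcal A^m_{\rho,\delta}=S^m_{\rho,\delta}\subset S^m_{\delta,\delta}$.

Let $c_k=c\,\psi_k(\xi)$, $\lambda=2^k$ and $t=\lambda^{\delta-\rho}$. For fixed $\xi'$, apply Lemma 5 to
$$a(y,\eta)=c_k(\lambda^{-\delta}y,\lambda^\rho\eta,\xi').$$
This change of variables turns $U$ into $U_t$. In the original variables, the weight centred at $(x^0,\xi_1^0)$ is
$$w=\big\langle\big(\lambda^\rho(x-x^0),\ \lambda^{-\delta}(\xi_1-\xi_1^0)\big)\big\rangle^{-2A}.$$

Suppose first that $c\in S^m_{\rho,\delta}$. Then $|\partial^\alpha a|\lesssim\lambda^m$ and $\|w^{1/2}\|_{L^2(dz)}\lesssim t^n$. Bounding the other factor $w^{1/2}$ by its supremum on the support of $a$, we obtain
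$$|Uc_k(x,\xi)|\lesssim_A\lambda^{m+n(\delta-\rho)}\big(1+\lambda^{-\delta}\operatorname{dist}(\xi,\operatorname{supp}\psi_k)\big)^{-A}. \tag{4}$$
This uses only the support and the symbol bounds of $c_k$, and it is valid for $\delta=1$ too.

Let $\delta<1$. If $\lambda\notin[\langle\xi\rangle/8,8\langle\xi\rangle]$, the distance in (4) is $\gtrsim\lambda+\langle\xi\rangle$. The last factor is then $O((\lambda+\langle\xi\rangle)^{-(1-\delta)A})$. These terms sum, locally uniformly, to $O(\langle\xi\rangle^{-B})$ for every $B$. The boundedly many remaining terms are $O(\langle\xi\rangle^{m+n(\delta-\rho)})$. Together with the obvious inclusions between Hörmander classes, this proves the sufficiency in Theorem 2.

Suppose next that $c\in\mathcal A^m_{\rho,\delta}$. By (3), the terms with $\lambda\not\sim\langle\xi\rangle$ are negligible as before. It remains to show that $Uc_k$ has quadratic mean $O(\lambda^m)$ on every $k$-box.

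Each function $(\lambda^{-\delta}\partial_x)^\alpha(\lambda^\rho\partial_\xi)^\beta c_k$ has quadratic mean $O(\lambda^m)$ on every $k$-box. Square the weighted estimate of Lemma 5 and integrate in $\xi'$ over a ball $B'$ of radius $\lambda^\delta$. Covering $\mathbb R^{2n}\times B'$ by a lattice of $k$-boxes and summing the weights gives
$$\int_{B'}\iint w^2|Uc_k|^2\,dx\,d\xi_1\,d\xi'\lesssim\lambda^{2m}\lambda^{-n\rho+d\delta}.$$
Since $w\gtrsim1$ on the $k$-box at its centre, this is the required bound. So $\mathcal A^m_{\rho,\delta}$ is closed under transposition.

### Necessity in Theorem 2

Identify $\theta\in\mathbb R^n$ with $(\theta,0)\in\mathbb R^d$. By (2),
$$U\big(e^{i\theta\cdot x}b(\xi-\theta)\big)=e^{i\theta\cdot x}b(\xi).$$
Let $\mathbf e=(1,0,\dots,0)\in\mathbb R^n$. Take $\chi\in C_c^\infty(\{|\xi|<1/8\})$ equal to $1$ near $0$. Let $\lambda$ run over the sufficiently large powers of $4$.

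*The case $\delta=1$.* The symbol
$$c=\sum_\lambda\lambda^me^{i\lambda\mathbf e\cdot x}\chi(\lambda^{-1}(\xi-\lambda\mathbf e))$$
belongs to $S^m_{1,1}\subset S^m_{\rho,1}$. Near $\xi=0$ we have $Uc=\sum_\lambda\lambda^me^{i\lambda\mathbf e\cdot x}$. This periodic distribution is not smooth, because its Fourier coefficients do not decrease rapidly.

*The case $\delta<1$.* Put
$$\Theta_\lambda=\{\lambda^\delta\mathbf e+\lambda^\rho\nu:\ \nu\in\mathbb Z^n\cap[0,\lambda^{\delta-\rho})^n\},\qquad c=\sum_\lambda\lambda^m\sum_{\theta\in\Theta_\lambda}e^{i\theta\cdot x}\chi\big(\lambda^{-\rho}(\xi-\lambda\mathbf e-\theta)\big).$$
The terms have disjoint supports, contained in $\{|\xi-\lambda\mathbf e|<\lambda/4\}$, and $|\theta|\lesssim\lambda^\delta$. Thus $c\in S^m_{\rho,\delta}$. Transposition moves all the bumps with a given $\lambda$ to the same place:
$$Uc=\sum_\lambda\lambda^m\chi\big(\lambda^{-\rho}(\xi-\lambda\mathbf e)\big)\sum_{\theta\in\Theta_\lambda}e^{i\theta\cdot x}.$$
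We have $\#\Theta_\lambda\ge\lambda^{n(\delta-\rho)_+}$ and $\theta\cdot\mathbf e\ge\lambda^\delta$. Hence, for all $J$ and $\beta$,
$$\sup_{|\xi-\lambda\mathbf e|<\lambda/4}\big|(\mathbf e\cdot\nabla_x)^J\partial_\xi^\beta Uc(0,\xi)\big|\ge\|\partial^\beta\chi\|_\infty\,\lambda^{m+n(\delta-\rho)_++\delta J-\rho|\beta|}.$$
Suppose $Uc\in S^{m'}_{\rho',\delta'}$. Taking $J=|\beta|=0$ gives $m'\ge m+n(\delta-\rho)_+$. Taking $J$ large gives $\delta'\ge\delta$, and taking $|\beta|$ large gives $\rho'\le\rho$. This proves Theorem 2.

In particular, $S^m_{\rho,\delta}$ is not closed under transposition when $\rho<\delta<1$, so it differs from $\mathcal A^m_{\rho,\delta}$. This completes Theorem 1. ∎

## 3. Proof of Theorem 3

Write $\tau=\sigma^{*1}=\sum_k\tau_k$ with $\tau_k=Uc_k$. Applying (4) to the derivatives of $c_k$ gives
$$|\partial_x^\alpha\partial_\xi^\beta\tau_k|\lesssim2^{k(m+|\alpha|-|\beta|)}(1+2^{-k}|\xi|)^{-A}. \tag{5}$$
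By (2), $|\theta|+|\xi|\ge2^{k-1}$ on the support of $\tilde\tau_k$ when $k\ge1$. So both $\Delta_l\tau_k$ and $\varphi(2^{-l}D_x)\tau_k$ vanish where $2^k>4(2^l+|\xi|)$.

Combine (5) with the inequalities $\|\Delta_lu\|_\infty\lesssim\|u\|_\infty$ and $\|\Delta_lu\|_\infty\lesssim2^{-lA}\|u\|_{C^A}$. For large $A$ this yields
$$|\partial_\xi^\beta\Delta_l\tau|\lesssim\sum_{2^k\le4(2^l+|\xi|)}2^{k(m-|\beta|)}\Big(\frac{2^k}{2^l+|\xi|}\Big)^A\lesssim(2^l+|\xi|)^{m-|\beta|}. \tag{6}$$
Hence the series $\sum_l\Delta_l\tau$, paired in $x$ with a Schwartz function, converges in $C^\infty(\mathbb R^d)$. This proves the first assertion. The necessity of the condition is obvious.

Assume the condition. Then $\|\partial_\xi^\beta\Delta_l\tau(\cdot,0)\|_\infty=O(2^{-lB})$ for all $\beta$ and $B$. For $2^l>\langle\xi\rangle$, expand $\partial^\beta_\xi\Delta_l\tau$ about $\xi=0$ by Taylor's formula, and bound the remainder of order $J$ by (6). Together with Bernstein's inequality in $x$, this gives
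$$|\partial_x^\alpha\partial_\xi^\beta\Delta_l\tau(x,\xi)|\lesssim\langle\xi\rangle^J2^{l(m+|\alpha|-|\beta|-J)} .$$
Take $J>m+|\alpha|$. It follows that $\tau$ is smooth, and that the terms with $2^l>\langle\xi\rangle$ contribute $O(\langle\xi\rangle^{m+|\alpha|-|\beta|})$.

The remaining terms add up to $\varphi(2^{-l_0}D_x)\partial_x^\alpha\partial_\xi^\beta\tau$ with $2^{l_0}\sim\langle\xi\rangle$. Only the $\tau_k$ with $2^k\lesssim\langle\xi\rangle$ contribute to this. Summing (5) over those $k$, with $A$ large, gives the same bound. ∎

## 4. Estimates at one frequency scale

In Sections 4 and 5 we assume $N\ge2$ and $0\le\rho\le\delta<1$. Put
$$\gamma=\frac{N-1}{2(N+1)}\in(0,\tfrac12).$$

**Lemma 6.** *Let $0<t\le\lambda$. Let $b$ be a smooth symbol supported in $\{|\xi|\le2\lambda\}$ such that*
$$\|\partial_x^\alpha b\|_{L^2(\mathbb R^n\times B(\xi,t))}\le t^{|\alpha|+d/2}\qquad(\xi\in\mathbb R^d,\ |\alpha|\le2n+2).$$
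*Then, for Schwartz functions $g_0$ and $g=(g_1,\dots,g_N)$,*
$$|\langle T_bg,g_0\rangle|\lesssim\lambda^{d/2}(t/\lambda)^{n/2}\prod_{j=0}^N\kappa_j\|g_j\|_2 .$$
*Here one may always take $\kappa_j=1$. One may also take:*

- *$\kappa_j=((r+t)/\lambda)^{n\gamma}$ if $j\ge1$ and $b$ is supported in $\{|\xi_j|\le r\}$;*
- *$\kappa_0=((r+t)/\lambda)^{n\gamma}$ if $\hat g_0$ is supported in $\{|\xi_0|\le r\}$;*
- *$\kappa_0=\lambda/r$ if $\hat g_0$ is supported in $\{|\xi_0|\ge r\}$ and $r\ge\lambda$.*

*Proof.* For $\nu\in\mathbb Z^n$ let $I_\nu=t(\nu+[0,1)^n)$ and $u_j(\nu)=\|\hat g_j\|_{L^2(I_\nu)}$. For $j\ge1$, redefine $u_j(\nu)=0$ if $I_\nu$ misses the $\xi_j$-projection of the support of $b$.

By Plancherel's theorem, the $L^2$ norm of $\tilde b(-\xi_0-s(\xi),\xi)$ on $I_{\nu_0}\times\dots\times I_{\nu_N}$ is
$$\lesssim t^{d/2}\langle\nu_0+\dots+\nu_N\rangle^{-2n-2}.$$
For the relevant indices, $|\nu_j|\lesssim\lambda/t$ when $j\ge1$. Hence $\langle t\nu_0/\lambda\rangle\lesssim\langle\nu_0+\dots+\nu_N\rangle$.

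Put $w(\nu)=\langle t\nu/\lambda\rangle^{-n-1}$. By (1), the Cauchy–Schwarz inequality and Young's inequality,
$$|\langle T_bg,g_0\rangle|\lesssim t^{d/2}\sum_\mu\langle\mu\rangle^{-n-1}\big((wu_0)*u_1*\dots*u_N\big)(\mu)\lesssim t^{d/2}\|wu_0\|_{\ell^q}\prod_{j=1}^N\|u_j\|_{\ell^q},$$
where $1/q=N/(N+1)=1/2+\gamma$. Hölder's inequality gives
$$\|u_j\|_{\ell^q}\lesssim(\#\operatorname{supp}u_j)^\gamma\|g_j\|_2,\qquad \|wu_0\|_{\ell^q}\lesssim\|w\|_{\ell^{1/\gamma}(\operatorname{supp}u_0)}\|g_0\|_2 .$$
In each listed case the right side is $\lesssim(\lambda/t)^{n\gamma}\kappa_j\|g_j\|_2$. In the last case, use $w(\nu)\lesssim(\lambda/r)\langle t\nu/\lambda\rangle^{-n}$ on the support of $u_0$. Finally,
$$t^{d/2}(\lambda/t)^{n\gamma(N+1)}=\lambda^{d/2}(t/\lambda)^{n/2}.\qquad∎$$

Fix an integer $A>n$ with $2Ap_j>n$ for all $j$, and put $\epsilon=\gamma(1-\delta)/2$. For $\lambda=2^k$ define
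$$M_k=\lambda^{n(1-\rho)},\qquad L_k=\lambda^{n(1-\delta)},\qquad E_kg(x)=\Big(\lambda^{n\rho}\int\frac{|g(y)|^2\,dy}{\langle\lambda^\rho(x-y)\rangle^{4A}}\Big)^{1/2},$$
$$G_kg=\sum_{l=0}^{k+1}2^{-\epsilon|k-l|}E_k\Delta_lg,\qquad \widetilde G_kg=\sum_{l=0}^\infty2^{-\epsilon|k-l|}E_k\Delta_lg .$$
Let $\mathcal D_k$ be the family of dyadic cubes of side $2^{-\lfloor\rho k\rfloor}$.

**Proposition 7.** *Let $\sigma\in\mathcal A^m_{\rho,\delta}$, $T_k=T_{\sigma\psi_k}$ and $V_k=\lambda^mM_k^{N/2}\prod_{j=1}^NG_kf_j$. Then:*

*(a) $[T_kf]_Q\lesssim L_k^{-1/2}\inf_QV_k$ for $Q\in\mathcal D_k$.*

*(b) $|\langle T_kf,f_0\rangle|\lesssim L_k^{-1/2}\int V_k\,\widetilde G_kf_0$.*

*If $\sigma\in S^m_{\rho,\delta}$, then also:*

*(c) $\sup_Q|T_kf|\lesssim\inf_QV_k$ for $Q\in\mathcal D_k$.*

*(d) $[T_kf]_Q\lesssim\big(L_k^{-1/4}+(\lambda\ell)^{-n/4}\big)\inf_QV_k$ for every cube $Q$ of side $\ell\in[\lambda^{-1},\lambda^{-\rho}]$.*

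*Proof.* The function $T_kf$ is the sum, over $0\le l_j\le k+1$, of the functions
$$F=T_k(\Delta_{l_1}f_1,\dots,\Delta_{l_N}f_N).$$
Fix these indices. Put $r_j=2^{l_j+1}+\lambda^\delta$ and $\omega=\prod_{j=1}^N2^{-\epsilon|k-l_j|}$. Since $r_j/\lambda\lesssim2^{-(1-\delta)|k-l_j|}$, we have
$$\prod_{j=1}^N(r_j/\lambda)^{n\gamma}\lesssim\omega^2. \tag{7}$$
In $F$ we may replace the symbol by $a=\sigma\psi_k\prod_j\varphi(\xi_j/r_j)$. Because $r_j\ge\lambda^\rho$, this symbol satisfies the same estimates as $\sigma\psi_k$.

*Localization.* Fix $x_0$, and put $P(y)=\langle\lambda^\rho(y-x_0)\rangle^{2A}$ and $g_j=\Delta_{l_j}f_j/P$. Then
$$Y(x_0):=\lambda^{m+d/2}\prod_{j=1}^N\|g_j\|_2=\lambda^mM_k^{N/2}\prod_{j=1}^NE_k\Delta_{l_j}f_j(x_0).$$
The sum of $\omega Y$ over all $l_1,\dots,l_N$ is $V_k$. Since $P$ is a polynomial, integration by parts in $\xi$ gives $F=T_{a^\sharp}g$, where
$$a^\sharp=\prod_{j=1}^NP(x+D_{\xi_j})\,a=\sum_{|\beta|\le2AN}P_\beta\big(\lambda^\rho(x-x_0)\big)\,(\lambda^\rho\partial_\xi)^\beta a$$
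with fixed polynomials $P_\beta$.

For a fixed $\zeta\in\mathcal S$ put $\zeta_{x_0}=\zeta((\cdot-x_0)/\ell)$ and $b=\zeta_{x_0}a^\sharp$, so that $T_bg=\zeta_{x_0}F$. The decay of $\zeta$ absorbs the polynomials. By the Leibniz rule, $b/(C\lambda^m\ell^{n/2})$ therefore satisfies the hypothesis of Lemma 6 in both of the following cases:

- (I) $\ell\sim\lambda^{-\rho}$ and $t=\lambda^\delta$. Here one sums the symbol estimates over $k$-boxes.
- (II) $\sigma\in S^m_{\rho,\delta}$, $\lambda^{-1}\le\ell\le\lambda^{-\rho}$ and $t=\max(\lambda^\delta,\ell^{-1})$. Here one integrates the pointwise estimates.

In both cases $b$ is supported where $|\xi_j|\le2r_j$ for all $j$.

(a) Let $\ell$ be the side of $Q$, let $x_0\in Q$, and take $\zeta=1$ on $[-1,1]^n$. Case (I), (7) and $L^2$ duality give $[F]_Q\lesssim L_k^{-1/2}\omega^2Y(x_0)$. Now sum over the $l_j$.

(b) Take $\ell=\lambda^{-\rho}$. Choose $\zeta$ real, with $\int\zeta^2=1$ and $\hat\zeta$ supported in the unit ball. Then
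$$\langle F,\Delta_lf_0\rangle=\ell^{-n}\int\langle\zeta_{x_0}F,\ \zeta_{x_0}\Delta_lf_0\rangle\,dx_0 .$$
The function $g_0=\zeta_{x_0}\Delta_lf_0$ satisfies $\|g_0\|_2\lesssim\ell^{n/2}E_k\Delta_lf_0(x_0)$. Its spectrum lies in $\{|\xi_0|\le2^{l+1}+\lambda^\delta\}$. If $l\ge k+2$, it also lies in $\{|\xi_0|\ge2^{l-2}\}$. So Lemma 6 applies with $\kappa_0\lesssim2^{-\epsilon|k-l|}$, and
$$|\langle F,\Delta_lf_0\rangle|\lesssim L_k^{-1/2}\,\omega^2\,2^{-\epsilon|k-l|}\int Y\,E_k\Delta_lf_0 .$$
Sum over $l$ and the $l_j$.

(c) For $|x-x_0|\lesssim\lambda^{-\rho}$, the Cauchy–Schwarz inequality in $\xi$ and (7) give
$$|F(x)|\lesssim\lambda^m\prod_jr_j^{n/2}\|g_j\|_2\lesssim\omega^2Y(x_0). \tag{8}$$
Sum over the $l_j$.

(d) Argue as in (a), using case (II) and all $\kappa_j=1$. This gives $[F]_Q\lesssim(t/\lambda)^{n/2}Y(x_0)$. The geometric mean of this bound and (8) is $(t/\lambda)^{n/4}\omega Y(x_0)$. Sum over the $l_j$. ∎

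## 5. Summing the scales at the critical order

We use the following standard facts [7, 17].

- **(F1)** For $2\le q\le\infty$, $\big\|(\|\Delta_lg\|_q)_l\big\|_{\ell^q}\lesssim\|g\|_{h^q}$.
- **(F2)** For $0<q<\infty$, the function $g^+(x)=\sup_l\sup_{|y-x|\le2\sqrt n\,2^{-l}}|\Delta_lg(y)|$ satisfies $\|g^+\|_q\lesssim\|g\|_{h^q}$.
- **(F3)** If $\hat g$ is supported in $\{|\xi|\sim\lambda\}$ with $\lambda\ge1$, then its $h^q$, $H^q$ and $L^q$ norms are comparable, uniformly in $\lambda$. The same holds for $bmo$, $BMO$ and $L^\infty$.

For a cube $Q$, define the normalized decreasing rearrangement
$$h_Q^*(v)=\inf\big\{y\ge0:\ |\{x\in Q:|h(x)|>y\}|\le v|Q|\big\},\qquad v>0.$$

**Lemma 8.** *Let $v_k=v_02^{-ak}$ with $v_0,a>0$. For $0<q<\infty$,*
$$\sum_{k\ge0}v_k\sum_{Q\in\mathcal D_k}|Q|\,h_Q^*(v_k)^q\le(1-2^{-a})^{-1}\|h\|_q^q .$$

*Proof.* Fix $y>0$ and let $E=\{|h|>y\}$. Let $\Omega_k$ be the union of the $Q\in\mathcal D_k$ with $h_Q^*(v_k)>y$, or equivalently with $|E\cap Q|>v_k|Q|$.

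The partitions $\mathcal D_k$ are nested. So the disjoint sets $\Omega_k'=\Omega_k\setminus\bigcup_{i<k}\Omega_i$ are also unions of such cubes, and $v_k|\Omega_k'|\le|E\cap\Omega_k'|$. Consequently
$$\sum_kv_k|\Omega_k|\le\sum_i|\Omega_i'|\sum_{k\ge i}v_k\le(1-2^{-a})^{-1}|E|.$$
Integrate against $qy^{q-1}dy$. ∎

**Lemma 9.** *If $n/(2A)<q\le\infty$, then*
$$\big\|\big(M_k^{-(1/q-1/2)_+}G_kg\big)_k\big\|_{\ell^q(L^q)}\lesssim\|g\|_{h^q}.$$
*For $q\ge2$ the same holds with $\widetilde G_k$ in place of $G_k$.*

*Proof.* For $q\ge2$, Young's inequality in $L^{q/2}$ gives $\|E_ku\|_q\lesssim\|u\|_q$. Now use Young's inequality for sequences and (F1).

Let $q<2$ and $h=g^+$. Define $h_k$ to equal $\inf_Ih$ on each dyadic cube $I$ of side $2^{-k}$. For $l\le k+1$ we have $|\Delta_lg|\le h_k\le h$, so $G_kg\lesssim E_kh_k$. On a cube $Q\in\mathcal D_k$ of side $\ell$,
$$(E_kh_k)^2\lesssim\sum_{\nu\in\mathbb Z^n}\langle\nu\rangle^{-4A}[h_k]_{Q+\ell\nu}^2 .$$
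Since $q/2<1$ and $2Aq>n$, it follows that
$$\|G_kg\|_q^q\lesssim\sum_{Q\in\mathcal D_k}|Q|\,[h_k]_Q^q .$$

Each $Q\in\mathcal D_k$ consists of at most $2^nM_k$ cubes $I$. So $(h_k)_Q^*$ is constant on $(0,2^{-n}/M_k)$, and it is everywhere at most $h_Q^*$. With $v_{i,k}=2^{i-n-1}/M_k$ we get
$$[h_k]_Q^2=\int_0^\infty(h_k)_Q^*(v)^2\,dv\le2\sum_{i\ge0}v_{i,k}\,h_Q^*(v_{i,k})^2 .$$
Raising this to the power $q/2$ gives
$$M_k^{q/2-1}[h_k]_Q^q\lesssim\sum_{i\ge0}2^{-i(1-q/2)}\,v_{i,k}\,h_Q^*(v_{i,k})^q .$$
Multiply by $|Q|$ and sum over $Q$ and $k$. Since $\rho<1$, Lemma 8 applies for each $i$, with a constant independent of $i$. Conclude by (F2). ∎

### Sufficiency in Theorem 4(i)

If $\delta<\rho$, we may replace $\delta$ by $\rho$, which enlarges the class and leaves $m_c$ unchanged. So assume $\rho\le\delta$, $m=m_c$ and $\|f_j\|_{h^{p_j}}=1$. Put
$$W_k=\prod_{j=1}^NM_k^{-(1/p_j-1/2)_+}G_kf_j .$$
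The definition of $m_c$, Lemma 9 and Hölder's inequality on $\mathbb N\times\mathbb R^n$ give
$$V_k=L_k^{\min(1/p,1/2)}W_k,\qquad\|(W_k)_k\|_{\ell^p(L^p)}\lesssim1. \tag{9}$$
The series $T_\sigma f=\sum_kT_kf$ converges uniformly. In the first two cases below we use only that $\sigma\in\mathcal A^m_{\rho,\delta}$.

**Case $p\le1$.** By Proposition 7(a) and (9),
$$\|T_\sigma f\|_p^p\le\sum_k\sum_{Q\in\mathcal D_k}|Q|\,[T_kf]_Q^p\lesssim\sum_k\|W_k\|_p^p\lesssim1 .$$

**Case $1<p\le2$.** By Proposition 7(b), (9), and Lemma 9 with $q=p'$,
$$|\langle T_\sigma f,f_0\rangle|\lesssim\sum_k\int W_k\,\widetilde G_kf_0\lesssim\|f_0\|_{p'} .$$

**Case $2<p<\infty$.** For $Q\in\mathcal D_k$ put $w_{k,Q}=\inf_QW_k$. Parts (a) and (c) of Proposition 7, with Chebyshev's inequality, give
$$(T_kf)_Q^*(v)\lesssim w_{k,Q}\,L_k^{1/p}\min\big(1,(vL_k)^{-1/2}\big).$$
Apply the Hardy–Littlewood rearrangement inequality on each $Q$, and split the resulting integral at the points $v_{i,k}=2^i/L_k$, $i\in\mathbb Z$. We obtain
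$$\sum_k\int|T_kf|\,|f_0|\lesssim\sum_{i\in\mathbb Z}2^{i/p}\min(1,2^{-i/2})\sum_k\sum_{Q\in\mathcal D_k}|Q|\,w_{k,Q}\,v_{i,k}^{1/p'}(f_0)_Q^*(v_{i,k}).$$
Since $\delta<1$, Lemma 8 applies with $q=p'$. Together with Hölder's inequality and (9), it bounds the inner double sum by $C\|f_0\|_{p'}$, uniformly in $i$. The sum over $i$ converges because $0<1/p<1/2$.

**Case $p=\infty$.** Here $V_k\lesssim1$. The operator $\nabla T_\sigma$ has symbol $\nabla_x\sigma+is(\xi)\sigma\in S^{m+1}_{\rho,\delta}$. So Proposition 7(c) gives $|\nabla T_kf|\lesssim2^k$.

Let $Q$ be a cube of side $\ell\le1$. The terms with $2^k\ell<1$ have total oscillation $O(1)$ on $Q$. For $2^k\ell\ge1$ we have
$$[T_kf]_Q\lesssim L_k^{-1/4}+(2^k\ell)^{-n/4}.$$
This is (d) if $\ell\le2^{-k\rho}$. Otherwise it follows from (a) by covering $Q$ with cubes of $\mathcal D_k$. These bounds sum to $O(1)$.

Thus $T_\sigma f$ has bounded mean oscillation on cubes of side at most $1$. When $\ell=1$ there are no terms of the first kind, so $[T_\sigma f]_Q\lesssim1$. Hence $\|T_\sigma f\|_{bmo}\lesssim1$. ∎

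## 6. Sharpness

### Necessity in Theorem 4(i)

Let $N\ge1$ and $0\le\rho,\delta<1$. Suppose $T_\sigma$ is bounded for every $\sigma\in S^m_{\rho,\delta}$.

The sets $\{\sigma:\|T_\sigma\|\le C\}$ are closed in the Fréchet space $S^m_{\rho,\delta}$, because convergence of symbols implies uniform convergence of $T_\sigma f$. By Baire's theorem, $\|T_\sigma\|$ is bounded on bounded sets of symbols.

For a large integer $K$, define $\lambda$ by $K=\lambda^{1-\rho}$, and put
$$t=\lambda^{(\delta-\rho)_+}\in[1,K],\qquad M=K^n,\qquad L=(K/t)^n,\qquad\Gamma=\mathbb Z^n\cap(K,2K]^n .$$
Take $\phi\in\mathcal S$ with $|\phi|\ge1$ on $[-1,1]^n$ and $\hat\phi$ supported in $\{|\xi|\le1/8\}$.

*The inputs.* We choose real coefficients $b_j(\nu)$ with $\sum_{\nu\in\Gamma}|b_j(\nu)|\gtrsim M$ such that
$$g_j(x)=\phi(x)\sum_{\nu\in\Gamma}b_j(\nu)e^{i\nu\cdot x}\quad\text{satisfies}\quad\|g_j\|_{p_j}\lesssim M^{1-\max(1/p_j,1/2)}. \tag{10}$$

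- If $p_j\ge2$, take tensor products of Rudin–Shapiro signs [16]. The trigonometric sum is then uniformly $O(M^{1/2})$.
- If $p_j<2$, take $b_j(\nu)=\chi(\nu/K)$ for a nonzero, nonnegative $\chi\in C_c^\infty((1,2)^n)$. By Poisson summation, the sum is $O\big(M\langle K\operatorname{dist}(x,2\pi\mathbb Z^n)\rangle^{-B}\big)$ for every $B$.

Both choices give (10).

*The symbol.* For $\nu=(\nu_1,\dots,\nu_N)\in\Gamma^N$, let $\mu(\nu)\in\mathbb Z^n$ be obtained by rounding each coordinate of $s(\nu)/t$ upward. Put $\theta(\nu)=t\mu(\nu)-s(\nu)$. Then $\theta(\nu)\in[0,t)^n$, and $\theta(\nu)=0$ if $\delta\le\rho$. The map $\mu$ takes $O(L)$ values, all with $|t\mu|\sim K$.

For signs $\varepsilon_\mu=\pm1$ define
$$a(x,\xi)=\sum_{\nu\in\Gamma^N}\varepsilon_{\mu(\nu)}e^{i\theta(\nu)\cdot x}\prod_{j=1}^N\operatorname{sgn}\big(b_j(\nu_j)\big)\,\varphi\big(8(\xi_j-\nu_j)\big).$$
The terms have disjoint supports in $\{|\xi|\sim K\}$. So the symbols $\sigma(x,\xi)=\lambda^ma(\lambda^\rho x,\lambda^{-\rho}\xi)$ form a bounded subset of $S^m_{\rho,\delta}$. Moreover,
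$$T_ag=\phi^N\sum_\mu\varepsilon_\mu c_\mu e^{it\mu\cdot x},\qquad c_\mu=\sum_{\mu(\nu)=\mu}\prod_j|b_j(\nu_j)|\ge0,\qquad\sum_\mu c_\mu\gtrsim M^N .$$

*The lower bound.* We claim that, for suitable signs,
$$\|T_ag\|_p\gtrsim M^NL^{-\min(1/p,1/2)}. \tag{11}$$
If $p\le2$, Khintchine's inequality gives signs with
$$\|T_ag\|_p\gtrsim\Big(\sum_\mu c_\mu^2\Big)^{1/2}\gtrsim M^NL^{-1/2}.$$
If $p>2$, take all signs positive. For a small fixed $c>0$, the sum over $\mu$ has real part $\gtrsim M^N$ within distance $c/K$ of the lattice $(2\pi/t)\mathbb Z^n$. This set meets $[-1,1]^n$ in measure $\gtrsim t^nK^{-n}=1/L$. This proves (11).

*Conclusion.* Apply $T_\sigma$ to $f_j=g_j(\lambda^\rho\,\cdot)$. The output is $\lambda^m(T_ag)(\lambda^\rho\,\cdot)$. The inputs and the output have spectrum in $\{|\xi|\sim\lambda\}$, so by (F3) all the norms in question are comparable to Lebesgue norms. The dilation factors cancel, since $1/p=\sum1/p_j$. Now (10) and (11) give
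$$\lambda^m\lesssim L^{\min(1/p,1/2)}M^{-\sum_j\max(1/p_j,1/2)}=\lambda^{m_c}.$$
Letting $K\to\infty$ yields $m\le m_c$. ∎

### Proof of Theorem 4(ii)

If $\delta\le\rho$, this is part (i), by Theorem 1. So let $\rho<\delta$.

For $p\le2$, sufficiency was proved in Section 5. Necessity follows from part (i) and the inclusion $S^m_{\rho,\delta}\subset\mathcal A^m_{\rho,\delta}$.

Let $2<p<\infty$. Then all $p_j>2$, and one of them, say $p_1$, is finite. By Theorem 1, $\sigma\mapsto\sigma^{*1}$ is a bijection of $\mathcal A^m_{\rho,\delta}$. By duality, the whole class is therefore bounded for the exponents $(p_1,\dots,p_N;p)$ if and only if it is bounded for $(p',p_2,\dots,p_N;p_1')$. Since $p_1'<2$, the previous case shows that this happens exactly when
$$m\le\frac{n(1-\delta)}2-n(1-\rho)\Big(\frac1{p'}+\frac{N-1}2\Big)=m_c-n(\delta-\rho)\Big(\frac12-\frac1p\Big).\qquad∎$$
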